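\documentclass[11pt,a4paper]{article}
\usepackage[body={155mm,230mm},top=34mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\one}{{\bm 1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Approximation of the Exit Probability of Stable Markov Modulated Jackson Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the constrained random walk on $\ZZ_+^d$ that records the queue lengths of a Jackson network whose arrival and service probabilities are driven by a finite irreducible Markov chain. Let $p_n$ be the probability that the total population reaches $n$ before the network empties. For two tandem queues, and under two technical assumptions, Ba\c{s}o\u{g}lu Kabran and Sezer approximated $p_n$ with exponentially small relative error by a hitting probability of a limit walk with one constraint less. We prove such an approximation in every dimension and for every routing matrix, assuming only stability. The approximation is an alternating sum over limit walks, which reduces to a single term for tandem networks. When all initial queues are of order $n$, we show that $p_n$ is, up to an exponentially small relative error, a finite linear combination of explicit product form functions. For a fixed initial point, $p_n$ is to the same accuracy $\rho^n$ times a polynomial in $n$; we identify $\rho$ and the degree. An expansion of this type holds uniformly over all initial points away from the exit boundary. For tandem networks we give sharp error bounds and find exactly where the limit walk approximation is valid.\\

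\noindent\textbf{Keywords:} Markov modulation, Jackson networks, constrained random walks, exit probabilities, rare events, characteristic surface, exact asymptotics
\end{abstract}

\section{Introduction and Definitions}

A queueing network is Markov modulated when its rates are set by a background Markov chain that stands for its environment. If the nodes of a stable network share a buffer of size $n$, a basic measure of performance is the probability that this buffer overflows within one busy cycle. Sezer \cite{S15,S18} proposed to approximate this probability by looking at the process from the exit boundary. In the limit one of the constraints disappears, and the resulting approximation has a relative error that is exponentially small in $n$. Without modulation this has been proved for two tandem queues \cite{S18}, two parallel queues \cite{US} and $d$ tandem queues \cite{S21}. With modulation, the only such result we know is that of Ba\c{s}o\u{g}lu Kabran and Sezer \cite{KS}, for two tandem queues under two assumptions beyond stability. They ask whether these assumptions can be removed, and whether higher dimensions and other dynamics can be treated. This paper answers these questions for all Markov modulated Jackson networks. We begin with the dynamics.

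Let $\cN=\{1,\dots,d\}$ be the set of nodes, let $e_1,\dots,e_d$ be the unit vectors, and put $e_0=0$. The routing matrix $r=(r_{ij})_{i,j\in\cN}$ is substochastic with spectral radius less than $1$, and $r_{i0}\doteq1-\sum_j r_{ij}$ is the probability of leaving the network from node $i$. Let $M$ be an irreducible Markov chain on a finite set ${\mathcal M}$, with transition matrix ${\bm P}$ and stationary distribution $\bm\pi$. Let $\lambda_i(m),\mu_i(m)\ge0$ satisfy $\sum_i(\lambda_i(m)+\mu_i(m))\le1$.

As in \cite{KS}, $X$ stays put at the steps where $M$ changes state. At a step where $M$ stays in state $m$,
\begin{itemize}
\item with probability $\lambda_i(m)$ there is an arrival at $i$, and $X$ jumps by $e_i$;
\item with probability $\mu_i(m)r_{ij}$, $0\le j\le d$, there is a service at $i$, and $X$ jumps by $e_j-e_i$;
\item with the remaining probability nothing happens.
\end{itemize}
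A service at $i$ is cancelled when $X$ lies on the boundary $\partial_i\doteq\{y:y_i=0\}$.

Put $\bar\lambda_i\doteq\sum_m\bm\pi(m){\bm P}(m,m)\lambda_i(m)$, define $\bar\mu_i$ in the same way, and let $\nu$ solve the traffic equation $\nu=\bar\lambda+\nu r$. Our only assumption is that every node is used and is stable:
\begin{equation}\label{e:stab}
0<\nu_i<\bar\mu_i,\qquad i\in\cN.
\end{equation}
For $y\in\RR^d$ and $K\subset\cN$ write $y(K)=\sum_{j\in K}y_j$, $S(y)=y(\cN)$ and $\|y\|=\sum_j|y_j|$. With $\tau_n\doteq\inf\{k\ge0:S(X_k)=n\}$, the overflow probability is
\[
p_n(y,m)\doteq\PP_{(y,m)}(\tau_n<\tau_0),\qquad y\in\ZZ_+^d,\ S(y)\le n .
\]
The letters $c$ and $C$ denote positive constants that may change from line to line. They do not depend on $n$, on time, or on the lattice point $y$.

\subsection{Summary of analysis and main results}

For $J\subset\cN$, the \emph{$J$-walk} is obtained by dropping the constraints on $\partial_j$, $j\in J$: services at these nodes are never cancelled. It lives on $\Omega_J\doteq\{y\in\ZZ^d:y_j\ge0\text{ for }j\notin J\}$. We write $\PP^J$ for its law and keep the letter $X$ for its path. For $y\in\Omega_J$ with $S(y)\le n$ define
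\[
q_n^J(y,m)\doteq\PP^J_{(y,m)}(\tau_n<\infty)\quad(J\ne\emptyset),\qquad q_n^\emptyset\doteq p_n .
\]
For $J\neq\emptyset$ and $z\in\ZZ^d$ supported on $J$ we have
\begin{equation}\label{e:trans}
q_n^J(y+z,m)=q^J_{n-S(z)}(y,m),
\end{equation}
so an affine change of variables removes $n$ from the problem. In particular, $q_n^{\{1\}}(y,m)$ is the limit probability $\PP_{(T_n(y),m)}(\tau<\infty)$ of \cite{KS}. Our approximation of $p_n$ is
\[
Q_n\doteq\sum_{\emptyset\ne J\subset\cN}(-1)^{|J|-1}q_n^J .
\]
For tandem networks this sum reduces to $q_n^{\{1\}}$ (Section \ref{s:tandem}).

A \emph{route} from $i$ is a sequence of distinct nodes $i=l_0,l_1,\dots,l_s$ with $r_{l_0l_1}\cdots r_{l_{s-1}l_s}r_{l_s0}>0$. Let $u^I_j$ be the probability that a customer now at node $j$ visits $I\subset\cN$, with $u^I=1$ on $I$. The \emph{closure} of $I$ is $\bar I\doteq\{j:u_j^I=1\}$, the set of nodes all of whose routes meet $I$. We call $I$ \emph{closed} if $\bar I=I$, and write $\cC$ for the family of nonempty closed sets.

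To $I\in\cC$ we attach a single modulated queue, with rates
\[
\lambda_I(m)\doteq\sum_j\lambda_j(m)u_j^I,\qquad \mu_I(m)\doteq\sum_{i\in I}\mu_i(m)\Big(1-\sum_j r_{ij}u_j^I\Big).
\]
Section \ref{s:harm} shows that there is a unique $\rho_I\in(0,1)$ for which the largest eigenvalue of
\begin{equation}\label{e:single}
{\bm P}+\diag\Big({\bm P}(m,m)\big[\lambda_I(m)(\rho_I^{-1}-1)+\mu_I(m)(\rho_I-1)\big]\Big)
\end{equation}
is $1$. Let ${\bm v}_I$ be the positive right eigenvector with $\bm\pi{\bm v}_I=1$. Define
\[
F_{I,n}(y)\doteq\rho_I^{\,n}\prod_j\big(1+(\rho_I^{-1}-1)u_j^I\big)^{y_j}=e^{-nV_I(y/n)},
\]
where the last equality defines the affine function $V_I$. Let $V\doteq\min_{I\in\cC}V_I$, and call $I$ \emph{optimal at $x$} if $V_I(x)=V(x)$. We will see that $V$ is the exponential decay rate of $p_n$. Put $\Gamma\doteq\{x\in\RR_+^d:S(x)<1\}$. The main approximation result is the following.

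\begin{theorem*}[Theorem \ref{t:main}]
Let $x\in\Gamma$ and $x_n\in\ZZ_+^d$ with $x_n/n\to x$. Suppose that $x(I)>0$ for every $I$ that is optimal at $x$. Then there is $c>0$ such that, for all $m$ and all large $n$,
\[
\frac{|p_n(x_n,m)-Q_n(x_n,m)|}{p_n(x_n,m)}\le e^{-cn}.
\]
If a node $i$ belongs to the closure of $I\cap\supp x$ for every optimal $I$, the same holds with $q_n^{\{i\}}$ in place of $Q_n$.
\end{theorem*}

The first hypothesis holds at every $x$ with positive coordinates. At such $x$, outside finitely many hyperplanes, the optimal set is unique and the second hypothesis holds for each $i$ in it.

We also obtain formulas for $p_n$ itself, including at the initial points that this theorem leaves out. Let $\rho\doteq\max_{I\in\cC}\rho_I$, and let $\kappa$ be the largest $k$ for which $\cC$ contains sets $I_1\subsetneq\dots\subsetneq I_k$, all with $\rho_I=\rho$. Each of the following holds with exponentially small relative error.
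\begin{enumerate}
\item If $x$ has positive coordinates, then $p_n(x_n,m)\approx\sum_IC_IF_{I,n}(x_n){\bm v}_I(m)$, with constants $C_I$ that depend only on the network (Theorem \ref{t:interior}).
\item For fixed $y\neq0$, $p_n(y,m)\approx\rho^nh_{y,m}(n)$, where $h_{y,m}$ is a polynomial of degree exactly $\kappa-1$ (Theorem \ref{t:origin}).
\item Uniformly over $0<S(y)\le(1-\epsilon)n$, $p_n(y,m)$ is approximated by a combination of the powers $\rho_I^{\,n}$ whose coefficients are polynomials in $n$ (Theorem \ref{t:all}).
\end{enumerate}
For tandem networks, Theorem \ref{t:tandem} bounds $|p_n-Q_n|$ by $CS(y)n^{\kappa-1}\rho^n$ for $y\neq0$. It also shows that this order is attained, and that the hypothesis of Theorem \ref{t:main} is necessary.

The analysis rests on two facts. The first is geometric: the decay rate is a minimum over a continuum of log-linear subharmonic functions, and this minimum is attained only at the finitely many functions $F_{I,n}{\bm v}_I$ (Section \ref{s:harm}). The second is an expansion in which each cancelled service lowers the exponent of a log-linear function. The total amount of lowering is bounded, so the boundaries cost only a factor $e^{C\sqrt t}$ over $t$ steps (Section \ref{s:ub1}). Section \ref{s:ub2} uses these facts to bound the effect of removing one constraint. Section \ref{s:lb} gives a lower bound, and Section \ref{s:together} proves Theorem \ref{t:main}. The formulas are derived in Sections \ref{s:comp} and \ref{s:improve}, and Section \ref{s:tandem} treats tandem networks. Sections \ref{s:compare} and \ref{s:conclusion} discuss earlier work and open questions.

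\section{(Sub)harmonic functions of the limit walks}\label{s:harm}

We first record a consequence of \eqref{e:stab}. The chain $M$ can be steered to any state without moving $X$, and a single customer can be brought to any node or taken to the exit. Hence:
\begin{quote}
(R) In a bounded number of steps and with probability bounded below, the $J$-walk can add a customer at any given node, or remove one from any given node that is nonempty or lies in $J$, and end in any given modulating state. Along this path $S$ is monotone.
\end{quote}
In particular all states of the $J$-walk communicate. For $J=\emptyset$, the states with $y\ne0$ communicate without a visit to $0$.

For $\xi\in\RR^d$ put $g_i(\xi)\doteq\log\big(r_{i0}+\sum_jr_{ij}e^{\xi_j}\big)$, a convex nondecreasing function. The characteristic matrix is
\[
{\bm A}(\xi)\doteq{\bm P}+\diag\Big({\bm P}(m,m)\sum_i\big[\lambda_i(m)(e^{\xi_i}-1)+\mu_i(m)(e^{g_i(\xi)-\xi_i}-1)\big]\Big).
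\]
Its $(m,m')$ entry is $\EE^{\cN}_{(0,m)}[e^{\xi\cdot X_1};M_1=m']$, so it is nonnegative and irreducible. Let $e^{H(\xi)}$ be its Perron--Frobenius eigenvalue, and let ${\bm v}_\xi$ be the positive right eigenvector with $\bm\pi{\bm v}_\xi=1$. Both are smooth in $\xi$. The function $f_\xi(y,m)\doteq e^{\xi\cdot y}{\bm v}_\xi(m)$ satisfies
\begin{equation}\label{e:onestep}
\EE^J_{(y,m)}f_\xi(X_1,M_1)=\Big(e^{H(\xi)}+{\bm P}(m,m)\sum_{j\notin J:\,y_j=0}\mu_j(m)\big(1-e^{g_j(\xi)-\xi_j}\big)\Big)f_\xi(y,m).
\end{equation}
The boundary terms are nonnegative when $\xi$ lies in
\[
\cE\doteq\{\xi:\xi_j\ge g_j(\xi)\text{ for all }j\}.
\]
This set is closed and convex, and contains $\theta\one$ for every $\theta\ge0$.

\subsection{Geometry of the characteristic surface}

\begin{lemma}\label{l:H}
$H$ is strictly convex and tends to $\infty$ as $\|\xi\|\to\infty$. Every $\xi\in\cE$ is nonnegative, and there is $\theta_0>0$ such that
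\begin{equation}\label{e:small}
H(\xi)\le-c\|\xi\|\qquad\text{for }\xi\in\cE,\ \xi\le\theta_0\one.
\end{equation}
\end{lemma}
\begin{proof}
The convexity argument is Kingman's \cite{Ki}. The Cauchy--Schwarz inequality gives, componentwise,
\[
{\bm A}\big(\tfrac{\xi+\xi'}2\big)\sqrt{{\bm v}_\xi{\bm v}_{\xi'}}\le e^{(H(\xi)+H(\xi'))/2}\sqrt{{\bm v}_\xi{\bm v}_{\xi'}} .
\]
By the Perron--Frobenius theorem, $H$ at the midpoint is strictly less than $(H(\xi)+H(\xi'))/2$ unless equality holds in every component. In that case every possible transition of the $\cN$-walk multiplies $f_\xi/f_{\xi'}$ by $e^{H(\xi)-H(\xi')}$. Since all states communicate, this factor is $1$ and $f_\xi/f_{\xi'}$ is constant, so $\xi=\xi'$.

A path of length $k$ from $(0,m)$ to $(\pm e_j,m)$ gives $e^{kH(\xi)}\ge ce^{\pm\xi_j}$. Hence $H\to\infty$.

For $\xi\in\cE$, Jensen's inequality gives $w\doteq\xi-r\xi\ge0$, so $\xi=\sum_{k\ge0}r^kw\ge0$. Differentiating the eigenvalue at $0$ gives
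\[
\nabla H(0)\cdot\xi=\bar\lambda\cdot\xi-\bar\mu\cdot w=(\nu-\bar\mu)\cdot w\le-c\|\xi\|.
\]
Since $H(0)=0$, this implies \eqref{e:small}.
\end{proof}

\begin{lemma}\label{l:elim}
Let $K\subsetneq\cN$. Each $\omega\in\RR^{\cN\setminus K}$ has a unique extension $\xi(\omega)\in\RR^d$ with $\xi_j=g_j(\xi)$ for $j\in K$. The coordinates of $\xi(\omega)$ are convex in $\omega$, and $H(\xi(\omega))$ is strictly convex in $\omega$.
\end{lemma}
\begin{proof}
Let $s_{jl}$ be the probability that the first position outside $K$ of a customer now at $j$ is $l$, where $l=0$ stands for the exit. The equations are linear in the variables $e^{\xi_j}$, and their unique solution is $e^{\xi_j}=s_{j0}+\sum_{l\in\cN\setminus K}s_{jl}e^{\omega_l}$. So $\xi_j$ is convex in $\omega$.

Substitution shows that ${\bm A}(\xi(\omega))$ is the characteristic matrix of the network on $\cN\setminus K$ in which customers pass through $K$ instantly. That network has the same $\nu_i$ and $\bar\mu_i$, so Lemma \ref{l:H} applies to it.
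\end{proof}

For $I\subset\cN$ and $\theta\ge0$ define
\[
\xi^I_j(\theta)\doteq\log\big(1+(e^\theta-1)u_j^I\big).
\]
This vector lies in $\cE$, equals $\theta$ on $I$, and satisfies $\xi_j=g_j(\xi)$ off $I$. Let $I\ne\emptyset$. By the two lemmas, $\theta\mapsto H(\xi^I(\theta))$ is strictly convex, vanishes at $0$, is negative on $(0,\theta_0]$ and tends to $\infty$. It therefore has a unique positive zero $\theta_I>\theta_0$.

Write $\xi^I\doteq\xi^I(\theta_I)$ and $f_I\doteq f_{\xi^I}$, and set $\xi^\emptyset\doteq0$ and $f_\emptyset\doteq1$. The matrix ${\bm A}(\xi^I(\theta))$ is \eqref{e:single} with $e^{-\theta}$ in place of $\rho_I$. Thus $\rho_I=e^{-\theta_I}$ and $V_I(x)=\theta_I-\xi^I\cdot x$. By \eqref{e:onestep}, $f_I$ is harmonic for the $I$-walk and subharmonic for every $J$-walk. The derivative of $\xi_j^I(\theta)$ lies in $[0,1]$ and equals $1$ on $I$, so
\begin{equation}\label{e:mono}
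\frac{d}{d\theta}\big(\theta-\xi^I(\theta)\cdot x\big)\ge1-S(x)\qquad\text{if }x_j\ge0\text{ for }j\notin I.
\end{equation}

\subsection{The optimal subharmonic functions}

For $J\subset\cN$ define
\[
\cC_J\doteq\{I\in\cC:I\supset J\},\qquad V^J\doteq\min_{I\in\cC_J}V_I,\qquad\Phi^J_n\doteq\max_{I\in\cC_J}F_{I,n},
\]
and $\Gamma_J\doteq\{x\in\RR^d:S(x)<1,\ x_j\ge0\text{ for }j\notin J\}$. A set $I\in\cC_J$ is \emph{$J$-optimal} at $x$ if $V_I(x)=V^J(x)$. We omit $J$ when it is empty.

A \emph{pair} $a=(\theta,\xi)\in\RR\times\RR^d$ defines $V_a(x)\doteq\theta-\xi\cdot x$ and $F_{a,n}(y)\doteq e^{\xi\cdot y-\theta n}$. Let
\begin{align*}
\cD_J&\doteq\{(\theta,\xi):\theta>0,\ \xi\in\cE,\ \xi\le\theta\one,\ \xi_j=\theta\text{ for }j\in J\},\\
\cD_J^+&\doteq\{(\theta,\xi)\in\cD_J:\xi\ne0,\ H(\xi)\ge0\}.
\end{align*}
The set $\cD_J^+$ is closed in $\RR^{1+d}$ by \eqref{e:small}. It contains $a^I\doteq(\theta_I,\xi^I)$ for every $I\in\cC_J$. If $a\in\cD_J$ and $x_j\ge0$ off $J$, then
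\begin{equation}\label{e:Vlow}
V_a(x)\ge\theta(1-S(x)).
\end{equation}

\begin{proposition}\label{p:extreme}
For $x\in\Gamma_J$, the minimum of $V_a(x)$ over $a\in\cD_J^+$ is $V^J(x)$. It is attained only at the pairs $a^I$ with $I$ $J$-optimal at $x$.
\end{proposition}
\begin{proof}
By \eqref{e:Vlow} the minimum is attained and positive. Every minimizer $a=(\theta,\xi)$ has $H(\xi)=0$, since otherwise $\alpha a$ would be better for $\alpha$ slightly less than $1$.

Fix a minimizer. The set $I=\{j:\xi_j=\theta\}$ contains $J$, and it is nonempty since otherwise $\theta$ could be lowered. Let $K=\{j\notin I:\xi_j=g_j(\xi)\}$, and suppose that some node $l$ lies outside $I\cup K$.

Define $a(s,t)$ as follows. Add $s$ to $\theta$ and to the coordinates in $I$, add $t$ to $\xi_l$, keep the other coordinates outside $K$, and recompute those in $K$ by Lemma \ref{l:elim}. For small $(s,t)$ this pair is in $\cD_J$. Indeed, the inequalities $\xi_j<\theta$ for $j\notin I$ and $\xi_j>g_j(\xi)$ for $j\notin I\cup K$ are strict, and for $j\in I$ the inequality $g_j(\xi)\le\theta$ follows from $\xi\le\theta\one$.

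By Lemma \ref{l:elim}, $H$ is strictly convex in $(s,t)$. The function $V_{a(s,t)}(x)$ is concave, because $x_j\ge0$ on $K$. Take a small nonzero $w\in\RR^2$ orthogonal to the gradient of $H$ with respect to $(s,t)$ at $(0,0)$. Then $H>0$ at both $a(w)$ and $a(-w)$, and by concavity one of these two pairs is a minimizer. This is a contradiction.

Hence $K=\cN\setminus I$ and $\xi=\xi^I(\theta)$. The set $I$ is closed because $\xi_j<\theta$ off $I$, and $H(\xi)=0$ gives $\theta=\theta_I$.
\end{proof}

\section{Upper bound for $q_n^J$}\label{s:ub1}

Let $\Theta\doteq\max_{I\in\cC}\theta_I$. For $\xi\in\cE$ let $\xi^{(j)}$ be $\xi$ with its $j$th coordinate lowered to $g_j(\xi)$. Since the $g_i$ are nondecreasing, $\xi^{(j)}\in\cE$. The \emph{move at $j$} sends $a=(\theta,\xi)$ to
\[
a^{(j)}\doteq\alpha\,(\theta,\xi^{(j)}),\qquad\alpha\doteq\max\{\alpha'\in(0,1]:H(\alpha'\xi^{(j)})\le0\}.
\]
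The maximum exists by \eqref{e:small}. Moves at nodes outside $J$ preserve $\cD_J$. Let $a\in\cD_J$. By \eqref{e:Vlow} we have $F_{a,n}\le1$ on $\Omega_J\cap\{S\le n\}$. On $\partial_j$ we have $F_{a^{(j)},n}=F_{a,n}^\alpha$. Therefore
\begin{equation}\label{e:move}
F_{a,n}(y)\le F_{a^{(j)},n}(y)\qquad\text{for }y\in\Omega_J\cap\partial_j,\ S(y)\le n.
\end{equation}

\begin{lemma}\label{l:expand}
Let $J\subset\cN$, $y\in\Omega_J$ and $t\ge0$.
\begin{enumerate}
\item[(i)] If $\xi\in\cE$ and $\xi\le\Theta\one$, then
\begin{equation}\label{e:moment}
\EE^J_{(y,m)}e^{\xi\cdot X_t}\le Ce^{C\sqrt t}\max\big\{e^{\xi'\cdot y+tH(\xi')}:\xi'\in\cE,\ \xi'\le\xi,\ \xi'=\xi\text{ on }J\big\}.
\end{equation}
\item[(ii)] Let $a=(\theta,\xi)\in\cD_J$ with $\theta\le\Theta$ and $H(\xi)\le0$, and let $S(y)\le n$. There is a pair $b$, obtained from $a$ by finitely many (possibly no) moves at nodes outside $J$, such that for all $m$
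\begin{equation}\label{e:chain}
\EE^J_{(y,m)}[F_{a,n}(X_t);t\le\tau_n]\le Ce^{C\sqrt t}F_{b,n}(y).
\end{equation}
\end{enumerate}
The constant $C$ depends only on the network.
\end{lemma}
\begin{proof}
We prove both parts together. For (i), take $a=(\Theta,\xi)$, use $\alpha=1$ in every move, and do not stop the walk. Then \eqref{e:move} holds with equality on all of $\partial_j$.

Put $\phi_a(y,m)=F_{a,n}(y){\bm v}_\xi(m)$ and $\delta_j(a)=(\xi_j-g_j(\xi))/\theta\ge0$. The functions $H$ and $\log{\bm v}_\xi$ are bounded on $[0,\Theta]^d$. So \eqref{e:onestep} and \eqref{e:move} give, at every state where the walk has not been stopped,
\[
\EE^J_{(y,m)}\phi_a(X_1,M_1)\le e^{H(\xi)}\Big(\phi_a+C\sum_{j\notin J}\delta_j(a)\phi_{a^{(j)}}\Big)(y,m).
\]
Iterate this inequality $t$ times. A term of the resulting sum is specified by $k\le t$ of the $t$ steps and by nodes $j_1,\dots,j_k\notin J$. These give pairs $a_0=a$ and $a_i=a_{i-1}^{(j_i)}$. The term is at most
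\[
C^k\Big(\prod_{i=1}^k\delta_{j_i}(a_{i-1})\Big)e^{t\bar H}\phi_{a_k}(y,m),
\]
where $\bar H$ is the largest value of $H$ along $a_0,\dots,a_k$.

The vector $\xi/\theta$ lies in $[0,1]^d$, and the $i$th move lowers the sum of its coordinates by exactly $\delta_{j_i}(a_{i-1})$. So these $k$ numbers add up to at most $d$, and their product is at most $(d/k)^k\le d^k/k!$. There are at most $\binom tkd^k$ terms with $k$ moves, and
\[
\sum_k\binom tk\frac{(Cd^2)^k}{k!}\le\sum_k\frac{(Cd^2t)^k}{(k!)^2}\le e^{2d\sqrt{Ct}}.
\]
In (ii) we have $\bar H\le0$, which gives \eqref{e:chain}. In (i), let $a_i=(\Theta,\xi')$ be a pair at which $\bar H$ is attained. Later moves only lower coordinates outside $J$, so $F_{a_k,n}(y)\le F_{a_i,n}(y)$. This gives \eqref{e:moment}.
\end{proof}

The next lemma serves to truncate time, and in Section \ref{s:comp} to set up a regeneration argument. Let $J$ be closed, possibly empty, and put
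\[
\theta_J^*\doteq\min_{I\in\cC_J}\theta_I=V^J(0).
\]
Call $J$ \emph{critical} if $J=\emptyset$ or $\theta_J=\theta_J^*$. For critical $J$ let $\tilde\PP$ be the Doob transform of $\PP^J$ by the harmonic function $f_J$. Under $\tilde\PP$, the coordinates of $X$ outside $J$ together with $M$ form an irreducible Markov chain, which we call the \emph{twisted chain}. Fix $m_0\in{\mathcal M}$ and let
\[
\sigma\doteq\begin{cases}
\tau_0,&J=\emptyset,\\
\inf\{k\ge1:X_k(\cN\setminus J)=0,\ M_k=m_0\},&J\text{ critical and nonempty},\\
\infty,&J\text{ not critical}.
\end{cases}
\]
Finally put $\xi^\circ\doteq(1-s)\theta_J^*\one+s\xi^J(\theta_J^*)\in\cE$, with $s\in(0,1)$ so small that
\begin{equation}\label{e:circ}
\xi^\circ_j\ge\xi_j^I(\theta_J^*)\qquad\text{for all }I\in\cC,\ j\notin I.
\end{equation}
Then $\xi^\circ=\theta_J^*$ on $J$, and $\xi_j^J(\theta_J^*)<\xi^\circ_j<\theta_J^*$ for $j\notin J$.

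\begin{lemma}\label{l:drift}
For closed $J$ and $y\in\Omega_J$,
\begin{equation}\label{e:killed}
\EE^J_{(y,m)}[e^{\xi^\circ\cdot X_t};t<\sigma]\le Ce^{\xi^\circ\cdot y-ct}.
\end{equation}
If $J$ is critical, the twisted chain is positive recurrent and $\tilde\PP_{(y,m)}(\sigma>t)\le Ce^{C\|y\|-ct}$.
\end{lemma}
\begin{proof}
Apply \eqref{e:moment} with $\xi=\xi^\circ$, and let $\xi'$ be a vector in the maximum there. Suppose $\xi'\ne0$ and $H(\xi')\ge0$. Then $(\theta_J^*,\xi')$ minimizes $V_a(0)$ over $\cD_J^+$, so it equals some $a^I$ by Proposition \ref{p:extreme}. Since $\xi'<\theta_J^*$ off $J$, we must have $I=J$. Therefore $H(\xi')<0$, except when $J$ is critical and $\xi'=\xi^J$. For noncritical $J$, compactness now gives \eqref{e:killed}.

Let $J$ be critical, and put $U(y)=e^{(\xi^\circ-\xi^J)\cdot y}\ge1$. As a function of the twisted chain, $U$ has finite sublevel sets. Treating separately the vectors $\xi'$ close to $\xi^J$ and the others, we get from \eqref{e:moment}
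\[
\tilde\EE_{(y,m)}U(X_t)\le Ce^{C\sqrt t}\big(U(y)^{1/2}+e^{-ct}U(y)\big).
\]
For a large fixed $t$ the right side is at most $U(y)/2+C$. Iterating, and using that the jumps are bounded, we obtain $\tilde\EE_{(y,m)}U(X_t)\le Ce^{-ct}U(y)+C$ for all $t$. So the twisted chain is positive recurrent.

The Markov property at a time $t'$ now gives
\[
\tilde\EE_{(y,m)}[U(X_{t'+t});t'+t<\sigma]\le Ce^{-ct}U(y)+C\,\tilde\PP_{(y,m)}(\sigma>t').
\]
By recurrence and the finiteness of the sublevel sets, $\tilde\PP_{(y,m)}(\sigma>t')/U(y)\to0$ uniformly as $t'\to\infty$. So the right side is at most $U(y)/2$ for large fixed $t$ and $t'$. Iterating gives $\tilde\EE_{(y,m)}[U(X_t);t<\sigma]\le Ce^{-ct}U(y)$ for all $t$, which implies both bounds.
\end{proof}

For $J\neq\emptyset$, \eqref{e:moment} with $\xi=\theta_0\one$ and \eqref{e:small} give the first bound below, and summing it over time gives the second:
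\begin{equation}\label{e:timeJ}
\EE^J_{(y,m)}e^{\theta_0S(X_t)}\le Ce^{\theta_0S(y)-ct},\qquad\PP^J_{(y,m)}(t\le\tau_n<\infty)\le Ce^{\theta_0(S(y)-n)-ct}.
\end{equation}
For $J=\emptyset$, Lemma \ref{l:drift} gives
\begin{equation}\label{e:time0}
\PP_{(y,m)}(\tau_0>t)\le Ce^{CS(y)-ct}.
\end{equation}

We need one more observation about moves.
\begin{quote}
(O) If $b=(\theta,\xi)$ is obtained from $a^\cN$ by moves at nodes outside $J$, then there is $b^+=(\theta,\xi^+)\in\cD_J^+$ with the same $\theta$ and with $\xi\le\xi^+$.
\end{quote}
Indeed, a move with $\alpha<1$ produces a nonzero vector on $\{H=0\}$. Take for $b^+$ the pair produced by the last such move, or $a^\cN$ if there is none.

\begin{proposition}\label{p:upper}
For $J\subset\cN$ and $y\in\Omega_J$ with $S(y)\le n$,
\[
q_n^J(y,m)\le Ce^{C\sqrt{n+|S(y)|}}\,\Phi^J_n(y).
\]
\end{proposition}
\begin{proof}
We have $F_{\cN,n}=1$ on $\{S=n\}$, so we may assume $S(y)<n$. Apply \eqref{e:chain} with $a=a^\cN$, then (O), then Proposition \ref{p:extreme}:
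\[
\PP^J_{(y,m)}(\tau_n=t)\le Ce^{C\sqrt t}F_{b^+,n}(y)\le Ce^{C\sqrt t}\Phi_n^J(y).
\]
Sum this over $t\le L(n+|S(y)|)$. If the constant $L$ is large, \eqref{e:timeJ} and \eqref{e:time0} show that later times contribute at most $Ce^{-\Theta(n-S(y))}\le CF_{\cN,n}(y)$ to $q_n^J(y,m)$.
\end{proof}

\section{Upper bound for $q_n^J-q_n^{J\cup\{i\}}$}\label{s:ub2}

Throughout this section $i\notin J$ and $J'=J\cup\{i\}$. For the $J$-walk, let $\zeta\doteq\tau_n\wedge\tau_0$ if $J=\emptyset$ and $\zeta\doteq\tau_n$ otherwise. For $y\in\Omega_J$ with $S(y)<n$ define
\[
D_n(y,m)\doteq1_{\{y_i=0\}}{\bm P}(m,m)\mu_i(m)\sum_{l=0}^dr_{il}\big[q_n^{J'}(y,m)-q_n^{J'}(y-e_i+e_l,m)\big].
\]

\begin{lemma}\label{l:identity}
We have
\begin{equation}\label{e:Dbound}
0\le D_n(y,m)\le1_{\{y_i=0\}}\sum\PP^{J'}_{(y,m)}\big(X\text{ visits }\partial_{l_1},\dots,\partial_{l_s}\text{ in this order before }\tau_n<\infty\big),
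\end{equation}
where the sum is over the routes $i=l_0,\dots,l_s$ that avoid $J$. Moreover
\begin{equation}\label{e:identity}
(q_n^J-q_n^{J'})(y,m)=\EE^J_{(y,m)}\sum_{k<\zeta}D_n(X_k,M_k)-1_{\{J=\emptyset\}}\EE_{(y,m)}\big[q_n^{J'}(0,M_{\tau_0});\tau_0<\tau_n\big].
\end{equation}
\end{lemma}
\begin{proof}
Let $r_{il}>0$. Run two $J'$-walks $X$ and $X'$ from $(y,m)$ and $(y-e_i+e_l,m)$, with the same modulating chain, arrivals and services. Then $X'_k=X_k-e_i+e_{\ell_k}$, where $\ell_k$ is the position of a tagged customer and $\ell_0=l$. The tag never moves once it is in $J'\cup\{0\}$. Elsewhere it moves only when a service at $\ell_k$ is cancelled for $X$, which requires $X_k\in\partial_{\ell_k}$, and it then follows that service.

We have $S(X'_k)=S(X_k)-1_{\{\ell_k=0\}}$. So $X$ reaches level $n$ whenever $X'$ does. If $X$ reaches level $n$ and $X'$ does not, the tag has reached $0$ by time $\tau_n$. Erasing the loops of its path gives a route as in \eqref{e:Dbound}.

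The function $q_n^{J'}$ is harmonic for the $J'$-walk on $\{S<n\}$. Hence on this set
\[
\EE^J_{(y,m)}q_n^{J'}(X_1,M_1)=q_n^{J'}(y,m)+D_n(y,m).
\]
Sum this identity up to time $\zeta\wedge t$ and let $t\to\infty$. The term $\EE^J[q_n^{J'}(X_t,M_t);t<\zeta]$ tends to $0$ by \eqref{e:timeJ} and \eqref{e:time0}. This gives \eqref{e:identity}.
\end{proof}

We call a sequence of functions $R_n(y,m)$ \emph{$J$-negligible at $x\in\Gamma_J$} if there are $c,\eta>0$ such that
\[
|R_n(y,m)|\le e^{-n(V^J(x)+c)}
\]
for all large $n$, all $m$, and all $y\in\Omega_J$ with $\|y/n-x\|\le\eta$. If this holds at every point of a compact subset of $\Gamma_J$, a finite covering gives $|R_n|\le e^{-cn}\Phi_n^J$ for large $n$ and for $y/n$ in a neighborhood of that set.

\begin{proposition}\label{p:one}
Let $x\in\Gamma_J$. Suppose that, for each $J$-optimal set $I$ at $x$, every route from $i$ meets $J\cup\{j\in I:x_j>0\}$. Then $q_n^J-q_n^{J'}$ is $J$-negligible at $x$.
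\end{proposition}
\begin{proof}
Consider the first term on the right of \eqref{e:identity}, and bound $D_n$ by \eqref{e:Dbound}. If the constant $L$ is large, \eqref{e:timeJ} and \eqref{e:time0} allow us to discard, with negligible error, the terms with $k>Ln$ and the paths of the $J'$-walk with $\tau_n>Ln$. Put $G_t^J(w,w')=\max_m\PP^J_{(w,m)}(X_t=w',\,t\le\tau_n)$. What remains is bounded by a sum of polynomially many products
\begin{equation}\label{e:product}
G^J_{t_0}(y,w_0)\,G^{J'}_{t_1}(w_0,w_1)\cdots G^{J'}_{t_{s+1}}(w_s,w_{s+1}).
\end{equation}
Here $i=l_0,\dots,l_s$ is a route avoiding $J$, all times are at most $Ln$, $w_k\in\partial_{l_k}$ for $k\le s$, and $S(w_{s+1})=n$.

We bound \eqref{e:product} from right to left. Multiply it by $F_{\cN,n}(w_{s+1})=1$ and apply \eqref{e:chain} to the last factor. Then make a move at $l_s$, which is allowed by \eqref{e:move} since $w_s\in\partial_{l_s}$. Apply \eqref{e:chain} to the next factor, make a move at $l_{s-1}$, and so on. This shows that \eqref{e:product} is at most $Ce^{C\sqrt n}F_{b,n}(y)$. The pair $b$ is obtained from $a^\cN$ by moves outside $J$ that include moves at $l_s,\dots,l_0$, in this order. Let ${\mathcal B}$ be the bounded set of all such pairs, over all routes. It is enough to prove
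\begin{equation}\label{e:gap}
\inf_{b\in{\mathcal B}}V_b(x)>V^J(x).
\end{equation}

Set $\xi_0=0$. If $r_{ll'}>0$, $\xi\le\theta\one\le\Theta\one$ and $\xi_{l'}\le(1-\epsilon)\theta$, then
\[
g_l(\xi)\le\theta-r_{ll'}(1-e^{-\epsilon\theta})\le(1-c\epsilon)\theta .
\]
Moves never increase $\xi/\theta$. So induction along $l_s,\dots,l_0$ gives a constant $\epsilon_0>0$ such that each $b=(\theta,\xi)\in{\mathcal B}$ satisfies
\begin{equation}\label{e:lowered}
\xi_l\le(1-\epsilon_0)\theta\qquad\text{for every node }l\text{ on its route.}
\end{equation}

Suppose \eqref{e:gap} fails. With $b^+$ as in (O),
\[
V_b(x)=V_{b^+}(x)+\sum_{j\notin J}(\xi^+_j-\xi_j)x_j,
\]
where $V_{b^+}(x)\ge V^J(x)$ and all terms of the sum are nonnegative. Take a sequence of pairs $b$, all with the same route, along which $V_b(x)\to V^J(x)$ and both $b$ and $b^+$ converge. By Proposition \ref{p:extreme}, $b^+\to a^I$ for a $J$-optimal $I$. The sum tends to $0$, so $\xi_j/\theta\to1$ for each $j\in I$ with $x_j>0$. By hypothesis the route contains such a node. This contradicts \eqref{e:lowered} and proves \eqref{e:gap}.

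If $J=\emptyset$, the last term of \eqref{e:identity} is at most $Ce^{C\sqrt n}\rho^n$ by Proposition \ref{p:upper}. It is negligible because $V(x)<-\log\rho$. Indeed, otherwise a set $I$ with $\rho_I=\rho$ would be optimal at $x$ and have $x(I)=0$, contrary to the hypothesis.
\end{proof}

\section{Lower bound for $q_n^J$}\label{s:lb}

As in \cite{US,KS}, the lower bound comes from subharmonic functions.

\begin{proposition}\label{p:lower}
Let $y\in\Omega_J$ and $S(y)\le n$, with $y\ne0$ if $J=\emptyset$. Then $q_n^J(y,m)\ge c\,\Phi_n^J(y)$.
\end{proposition}
\begin{proof}
Let $I\in\cC_J$. The function $F_{I,n}{\bm v}_I=\rho_I^{\,n}f_I$ is subharmonic, and $F_{I,n}\le e^{\theta_0(S-n)}\le1$ on $\Omega_J\cap\{S\le n\}$. If $J\ne\emptyset$, apply optional sampling at $\tau_n\wedge t$ and let $t\to\infty$. By \eqref{e:timeJ} this gives $F_{I,n}(y)\le Cq_n^J(y,m)$.

If $J=\emptyset$, optional sampling at $\tau_n\wedge\tau_0$ gives $F_{I,n}(y)\le Cp_n(y,m)+C\rho_I^{\,n}$. Fix $i\in I$. For a large constant $L$ it follows that $p_n(y,m)\ge cF_{I,n}(y)$ whenever $y_i\ge L$. Now start from any $y\neq0$. By (R), with probability at least $c$ the walk reaches $y+Le_i$ or level $n$ before $0$. Since $F_{I,n}(y)\le\min\{1,F_{I,n}(y+Le_i)\}$, the bound holds at $y$.
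\end{proof}

Propositions \ref{p:upper} and \ref{p:lower} identify the decay rate: for $0<S(y)\le n$,
\begin{equation}\label{e:rate}
c\,e^{-nV(y/n)}\le p_n(y,m)\le Ce^{C\sqrt n}e^{-nV(y/n)}.
\end{equation}
Together with the Markov property they also give, when $|S(y)|=O(n)$,
\begin{equation}\label{e:average}
\EE^J_{(y,m)}[\Phi_n^J(X_t);t<\zeta]\le Cq_n^J(y,m)\le Ce^{C\sqrt n}\Phi_n^J(y).
\end{equation}

\section{Completion of the limit analysis}\label{s:together}

Proposition \ref{p:one} needs one node that serves all the optimal sets. When several sets are optimal there may be no such node. We show that such ties are broken after a short time. Call $I,I'\in\cC$ \emph{separated at $x$} if $\theta_I\ne\theta_{I'}$, or if some node $j$ with $x_j>0$ belongs to exactly one of them.

\begin{lemma}\label{l:sep}
Let $x\in\Gamma_J$, let $I,I'\in\cC_J$ be separated at $x$, and let $J'\supset J$. If $\delta>0$ is small enough and $t=\lfloor\delta n\rfloor$, then $\EE^{J'}_{(y,m)}[F_{I,n}(X_t)\wedge F_{I',n}(X_t)]$ is $J$-negligible at $x$.
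\end{lemma}
\begin{proof}
Since $\|X_t-y\|\le2t$, the claim is clear unless both sets are $J$-optimal at $x$. Assume they are. Let $\Sigma=J\cup\{j:x_j>0\}$, and let $a=(\theta,\xi)\in\cD_J$ be the midpoint of $a^I$ and $a^{I'}$. Then $F_{I,n}\wedge F_{I',n}\le F_{a,n}$. For small $\delta$ and $y/n$ near $x$, the $J'$-walk agrees with the $(J'\cup\Sigma)$-walk up to time $t$.

Let $\xi'\in\cE$ satisfy $\xi'\le\xi$ and $\xi'=\xi$ on $\Sigma$. Then $V_{(\theta,\xi')}(x)=V^J(x)$. By \eqref{e:moment} and compactness, it suffices to show that $H(\xi')<0$.

If $\xi'=0$, then $\xi^I$ and $\xi^{I'}$ vanish on $\Sigma$. Both sets then miss $\Sigma$ and $\theta_I=V^J(x)=\theta_{I'}$, so they are not separated. Hence $\xi'\neq0$.

Suppose $H(\xi')\ge0$. By Proposition \ref{p:extreme}, $(\theta,\xi')=a^K$ for a $J$-optimal $K$. Since $\xi=\theta$ on $K$, we have $K\subset I\cap I'$. Say $\theta_I\le\theta_{I'}$. By \eqref{e:mono},
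\[
V^J(x)=\theta-\xi^K(\theta)\cdot x\ge\theta-\xi^I(\theta)\cdot x\ge V^J(x)+(\theta-\theta_I)(1-S(x)).
\]
So equality holds throughout. This gives $\theta_I=\theta_{I'}$ and $K\cap\Sigma=I\cap\Sigma$. By symmetry $K\cap\Sigma=I'\cap\Sigma$. The two sets are again not separated, a contradiction.
\end{proof}

Section \ref{s:comp} needs the approximation theorem for every $J$-walk. Define
\[
Q_n^J\doteq\sum_{J'\supsetneq J}(-1)^{|J'\setminus J|-1}q_n^{J'},
\]
so that $Q_n^\emptyset=Q_n$ and $Q_n^\cN=0$.

\begin{proposition}\label{p:incl}
Let $x\in\Gamma_J$, and suppose that $x(I\setminus J)>0$ for every $J$-optimal $I$ at $x$. Then $q_n^J-Q_n^J$ is $J$-negligible at $x$.
\end{proposition}
\begin{proof}
Choose a closed ball $W\subset\RR^d$ around $x$ so small that, for $w\in W$: $S(w)<1$; $w_j>0$ whenever $x_j>0$; and every minimizer of $V_I(w)$ over $I\in\cC_J$ is $J$-optimal at $x$. Let $I(w)$ be such a minimizer, and choose $i(w)\in I(w)\setminus J$ with $x_{i(w)}>0$.

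Take $t=\lfloor\delta n\rfloor$ with $\delta$ small and $y/n$ near $x$, so that $X_k/n\in W$ for $k\le t$. Then $q_n^{J'}(y,m)=\EE^{J'}_{(y,m)}q_n^{J'}(X_t,M_t)$ for all $J'\supset J$. If $x_i>0$, the $J'$-walk and the $(J'\cup\{i\})$-walk agree up to time $t$. Split each expectation according to the value of $i(X_t/n)$, and pair $J'$ with $J'\cup\{i\}$:
\[
(q_n^J-Q_n^J)(y,m)=\sum_i\ \sum_{J'\supset J,\,i\notin J'}(-1)^{|J'\setminus J|}\,\EE^{J'}_{(y,m)}\big[(q_n^{J'}-q_n^{J'\cup\{i\}})(X_t,M_t);\,i(X_t/n)=i\big].
\]

Fix one term, with $x_i>0$, and fix $\epsilon>0$. Let $W_\epsilon$ be the compact set of $w\in W\cap\Gamma_{J'}$ such that $V_{I'}(w)\ge V^{J'}(w)+\epsilon$ for all $I'\in\cC_{J'}$ with $i\notin I'$. Proposition \ref{p:one} applies to $J'$ and $i$ at every point of $W_\epsilon$. So on $\{X_t/n\in W_\epsilon\}$ the integrand is at most $e^{-cn}\Phi_n^{J'}(X_t)$ in absolute value. By \eqref{e:average} this part is $J$-negligible.

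On the rest of the event, Proposition \ref{p:upper} bounds the integrand by $e^{2\epsilon n}F_{I',n}(X_t)$ for some $I'\in\cC_{J'}$ with $i\notin I'$. The set $I=I(X_t/n)$ contains $i$, so $I$ and $I'$ are separated at $x$. Also $F_{I',n}(X_t)\le F_{I,n}(X_t)$. The bound of Lemma \ref{l:sep} does not depend on $\epsilon$, so this part too is $J$-negligible once $\epsilon$ is small.
\end{proof}

\begin{theorem}\label{t:main}
Assume \eqref{e:stab}. Let $x\in\Gamma$ and $x_n\in\ZZ_+^d$ with $x_n/n\to x$. If $x(I)>0$ for every $I$ that is optimal at $x$, then there is $c=c(x)>0$ such that
\[
|p_n(x_n,m)-Q_n(x_n,m)|\le e^{-cn}p_n(x_n,m)
\]
for all $m$ and all large $n$. If $i\in\overline{I\cap\supp x}$ for every optimal $I$, the same holds with $q_n^{\{i\}}$ in place of $Q_n$.
\end{theorem}
\begin{proof}
Take $J=\emptyset$ in Propositions \ref{p:incl} and \ref{p:one}, and use the lower bound in \eqref{e:rate}.
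\end{proof}

The same method of breaking ties gives a lemma that we use twice below.

\begin{lemma}\label{l:ties}
Let $0\neq x\in\Gamma$. Suppose that, for $y/n$ near $x$, $R_n$ is harmonic for $(X,M)$ and $|R_n|\le Ce^{C\sqrt n}\Phi_n$. Suppose also that $R_n$ is negligible at each $w\in\Gamma$ near $x$ such that no two sets optimal at $w$ are separated at $x$. Then $R_n$ is negligible at $x$.
\end{lemma}
\begin{proof}
Take a small closed ball $W$ around $x$ and $t=\lfloor\delta n\rfloor$ as above, so that $R_n(y,m)=\EE_{(y,m)}R_n(X_t,M_t)$. Let $W_\epsilon$ be the compact set of $w\in W\cap\Gamma$ such that $V_I(w)\vee V_{I'}(w)\ge V(w)+\epsilon$ whenever $I$ and $I'$ are separated at $x$. On $W_\epsilon$ we have $|R_n|\le e^{-cn}\Phi_n$, and \eqref{e:average} applies. Off $W_\epsilon$ we have $|R_n|\le e^{2\epsilon n}(F_{I,n}\wedge F_{I',n})$ for two separated sets. Apply Lemma \ref{l:sep} and take $\epsilon$ small.
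\end{proof}

\section{Computation of the limit probabilities}\label{s:comp}

A node of $\bar J\setminus J$ sends all its customers to $\bar J$. Its services therefore change neither $S$ nor the coordinates outside $\bar J$. Hence $q_n^J=q_n^{\bar J}$ on $\Omega_J$. Since also $\cC_J=\cC_{\bar J}$, it suffices to consider closed $J$.

Let $\kappa_J$ be the largest $k$ for which $\cC_J$ contains sets $I_1\subsetneq\dots\subsetneq I_k$, all with $\theta_I=\theta_J^*$. Thus $\kappa_\emptyset=\kappa$ and $\kappa_J\le d$. Define a difference operator in the variable $n$ by
\[
\Delta_\theta R_n\doteq e^\theta R_{n+1}-R_n .
\]
Then $e^{\theta n}\Delta_\theta^kR_n$ is the ordinary $k$th difference of $e^{\theta n}R_n$.

\begin{proposition}\label{p:local}
Let $J$ be closed and $\theta=\theta_J^*$. Then $\Delta_\theta^{\kappa_J}q_n^J$ is $J$-negligible at $0$. If $J$ is critical and nonempty, there is a constant $C_J$ such that
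\begin{equation}\label{e:local}
\Delta_\theta^{\kappa_J-1}q_n^J-C_Je^{-\theta n}f_J\quad\text{is $J$-negligible at }0.
\end{equation}
\end{proposition}
\begin{proof}
We use downward induction on $J$. In this proof ``negligible'' means $J$-negligible at $0$. Put $k=\kappa_J-1$ if $J$ is critical and nonempty, and $k=\kappa_J$ otherwise.

Let $J'\supsetneq J$ be closed. If $\theta^*_{J'}>\theta$, then $q_n^{J'}$ is negligible by Proposition \ref{p:upper}. Otherwise $\theta^*_{J'}=\theta$ and $\kappa_{J'}\le k$, and the induction hypothesis applies. Hence $\Delta_\theta^kQ_n^J$ is negligible. Choose $\delta\in(0,1/3)$ so that the corresponding bound holds for $\|y\|\le3\delta n$. Let $t=\delta n+O(1)$, and start the walk with $\|y\|\le\delta n/2$.

\emph{Step 1: $\EE^J_{(y,m)}\big[|q_n^J-Q_n^J|(X_t,M_t);t<\sigma\big]$ is negligible.}
Let $W_\epsilon$ be the compact set of $w\in\Gamma_J$ with $\|w\|\le3\delta$ such that each $I\in\cC_J$ satisfies $V_I(w)\ge V^J(w)+\epsilon$ or $w(I\setminus J)\ge\epsilon$. By Proposition \ref{p:incl} and \eqref{e:average}, the contribution of $\{X_t/n\in W_\epsilon\}$ is negligible.

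Off this event, some $I\in\cC_J$ has $\Phi_n^J(X_t)\le e^{\epsilon n}F_{I,n}(X_t)$ and $X_t(I\setminus J)\le\epsilon n$. Then \eqref{e:mono} and \eqref{e:circ} give
\[
\Phi_n^J(X_t)\le e^{\epsilon n}e^{\xi^I(\theta)\cdot X_t-\theta n}\le e^{C\epsilon n}e^{\xi^\circ\cdot X_t-\theta n}.
\]
By Proposition \ref{p:upper} and \eqref{e:killed}, this part contributes at most
\[
C\exp\big(C\sqrt n+C\epsilon n+C\|y\|-c\delta n-\theta n\big),
\]
with $c$ and $C$ independent of $\epsilon$. This is negligible if $\epsilon$ is small.

\emph{Step 2: a renewal equation.}
Apply the Markov property at $\sigma\wedge t$ to $q^J_n,\dots,q^J_{n+k}$, with the same $t=\lfloor\delta n\rfloor$. By Step 1 we may replace $q^J$ by $Q^J$ on $\{t<\sigma\}$. By the choice of $\delta$,
\begin{equation}\label{e:stopped}
\Delta_\theta^kq_n^J(y,m)-\EE^J_{(y,m)}\big[\Delta_\theta^kq_n^J(X_\sigma,M_\sigma);\sigma\le t\big]\quad\text{is negligible}.
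\end{equation}
The expectation vanishes if $J$ is not critical, because $\sigma=\infty$. It also vanishes if $J=\emptyset$, because $p_n(0,\cdot)=0$. In these cases the proof is complete.

Let $J$ be critical and nonempty. Put $\beta_n=e^{\theta n}\Delta_\theta^kq_n^J(0,m_0)$ for $n\ge1$ and $\beta_n=0$ for $n\le0$. By Proposition \ref{p:upper}, $|\beta_n|\le Ce^{C\sqrt{|n|}}$. Let $Z=S(X_\sigma)$, so that $|Z|\le\|y\|+\sigma$ and $f_J(X_\sigma,M_\sigma)=e^{\theta Z}{\bm v}_J(m_0)$. In \eqref{e:stopped}, use \eqref{e:trans}, pass to $\tilde\PP$, and drop the restriction $\sigma\le t$ by Lemma \ref{l:drift}. For some $\eta>0$ this gives
\begin{equation}\label{e:renewal}
e^{\theta n}\Delta_\theta^kq_n^J(y,m)=\frac{f_J(y,m)}{{\bm v}_J(m_0)}\,\tilde\EE_{(y,m)}\beta_{n-Z}+O(e^{-cn}),\qquad\|y\|\le\eta n.
\end{equation}

\emph{Step 3: solving the equation.}
Start from $(0,m_0)$. Then $\beta_n-\tilde\EE\beta_{n-Z}=O(e^{-c|n|})$ for all $n\in\ZZ$; for negative $n$ this follows from the exponential tail of $\sigma$. The series $B(z)=\sum_n\beta_nz^n$ converges for $|z|<1$. The last estimate shows that $B(z)(1-\tilde\EE z^Z)$ extends analytically to an annulus around the unit circle, on which $\tilde\EE z^Z$ is also analytic.

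For $j\in J$, a path from $(0,m_0)$ to $(e_j,m_0)$ splits into excursions of the twisted chain. So $1$ is a sum of possible values of $Z$, and $z=1$ is the only root of $\tilde\EE z^Z=1$ on the unit circle. We have $\tilde\EE e^{-\theta Z}=\PP^J(\sigma<\infty)\le1$, and $Z$ is not identically zero. Since $e^{-s}>1-s$ for $s\ne0$, it follows that $\tilde\EE Z>0$, so the root is simple.

Thus $B$ extends to a disc of radius greater than $1$ with at most a simple pole at $1$. Hence $\beta_n=\beta_\infty+O(e^{-cn})$ for a constant $\beta_\infty$. Substituting this in \eqref{e:renewal} and decreasing $\eta$ gives \eqref{e:local} with $C_J=\beta_\infty/{\bm v}_J(m_0)$. One more application of $\Delta_\theta$ removes the term $C_Je^{-\theta n}f_J$ and completes the induction.
\end{proof}

Let $\cC^*$ be the family of $I\in\cC$ such that $\rho_{I'}<\rho_I$ for every closed $I'\supsetneq I$. Each $I\in\cC^*$ is critical and has $\kappa_I=1$. By \eqref{e:local} and Proposition \ref{p:lower},
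\begin{equation}\label{e:CI}
C_I=\lim_{n\to\infty}\frac{q_n^I(0,m)}{\rho_I^{\,n}{\bm v}_I(m)}\in(0,\infty),
\end{equation}
and the convergence is exponentially fast.

\begin{theorem}\label{t:interior}
Let $x\in\Gamma$ have positive coordinates and let $x_n/n\to x$. There is $c>0$ such that
\[
p_n(x_n,m)=\big(1+O(e^{-cn})\big)\sum_{I\in\cC^*}C_IF_{I,n}(x_n){\bm v}_I(m).
\]
\end{theorem}
\begin{proof}
For $I\in\cC^*$ let $R_n^I=q_n^I-C_IF_{I,n}{\bm v}_I$. We first show that
\begin{equation}\label{e:globalI}
|R_n^I(y,m)|\le Ce^{-(\theta_I+c)(n-S(y))}\qquad\text{for }y\in\Omega_I,\ S(y)\le n.
\end{equation}
Both sides are invariant under the translations \eqref{e:trans}. So we may assume that $S(y)=0$ and $\|y\|=2y(\cN\setminus I)$. If $\|y\|\le\eta n$ with $\eta$ small, the bound is \eqref{e:local}. Otherwise use Proposition \ref{p:upper}, together with $F_{I,n}(y)\le e^{-\theta_In-c\,y(\cN\setminus I)}$ and $F_{I',n}(y)\le e^{-\theta_{I'}n}$ for $I'\supsetneq I$.

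Now let $w\in\Gamma$ have positive coordinates and a unique optimal set $I$. Then $I\in\cC^*$, since by \eqref{e:mono} a closed $I'\supsetneq I$ with $\theta_{I'}\le\theta_I$ would have $V_{I'}(w)<V_I(w)$. Removing the constraints in $I$ one at a time with Proposition \ref{p:one} shows that $p_n-q_n^I$ is negligible at $w$.

Choose $\epsilon>0$ so that $w/(1-\epsilon)\in\Gamma$ and $I$ is the unique optimal set there. Let $n'=\lfloor(1-\epsilon)n\rfloor$. The function $R_n^I$ is harmonic for the $I$-walk on $\{S<n\}$. Optional sampling at $\tau_{n'}$ is justified by \eqref{e:timeJ} and \eqref{e:globalI}. For $y/n$ near $w$ it gives
\[
|R_n^I(y,m)|\le Ce^{-(\theta_I+c)(n-n')}q^I_{n'}(y,m)\le Ce^{C\sqrt n-c\epsilon n}F_{I,n}(y).
\]
Hence $R_n=p_n-\sum_{I\in\cC^*}C_IF_{I,n}{\bm v}_I$ is negligible at $w$.

The function $R_n$ is harmonic away from the boundaries, and any two distinct sets are separated at $x$. By Lemma \ref{l:ties}, $R_n$ is negligible at $x$. Now use \eqref{e:rate}.
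\end{proof}

\section{Extending the approximation to all initial points}\label{s:improve}

Theorem \ref{t:main} excludes part of the boundary of $\Gamma$. In particular it excludes $x=0$, which corresponds to the start of a busy cycle. We treat this point first.

\begin{theorem}\label{t:origin}
There is $c>0$ such that, for each fixed $y\in\ZZ_+^d\setminus\{0\}$ and $m\in{\mathcal M}$,
\[
p_n(y,m)=\rho^n\big(h_{y,m}(n)+O(e^{-cn})\big)\qquad\text{as }n\to\infty,
\]
where $h_{y,m}$ is a polynomial of degree exactly $\kappa-1$ with positive leading coefficient.
\end{theorem}
\begin{proof}
Let $J$ be closed, and exclude $y=0$ if $J=\emptyset$. By Proposition \ref{p:local}, the $\kappa_J$th differences of $e^{\theta_J^*n}q_n^J(y,m)$ are $O(e^{-cn})$. So this sequence equals a polynomial of degree less than $\kappa_J$, up to $O(e^{-cn})$. The polynomial is nonzero by Proposition \ref{p:lower}. By (R), the values of $q_n^J$ at two fixed states have a ratio that is bounded in $n$. So the degree $k_J$ does not depend on the state. The leading coefficient $h^J(y,m)$ is positive. It remains to show that $k_\emptyset\ge\kappa-1$.

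Let $J$ be critical and nonempty. Then $h^J$ is harmonic for the $J$-walk. By \eqref{e:trans}, $h^J/f_J$ is a function of the twisted chain. It is positive and harmonic for this recurrent chain, hence constant.

Let $I_1\subsetneq\dots\subsetneq I_\kappa$ be sets in $\cC$ with $\rho_I=\rho$. All of them are critical. By Lemma \ref{l:identity}, $q_n^{I_j}\ge q_n^{I_{j+1}}$. But $f_{I_{j+1}}/f_{I_j}$ is unbounded along the multiples of $e_l$, for $l\in I_{j+1}\setminus I_j$. So the degrees cannot be equal, and $k_{I_j}>k_{I_{j+1}}$. It follows that $k_{I_1}=\kappa-1$.

Fix $i\in I_1$. Since $q_n^{\{i\}}\ge q_n^{I_1}$, we obtain for all $m$
\begin{equation}\label{e:gamma}
cn^{\kappa-1}\rho^n\le q_n^{\{i\}}(0,m)\le Cn^{\kappa-1}\rho^n.
\end{equation}
By Lemma \ref{l:identity} and \eqref{e:trans}, $p_n(Le_i,m)\ge q_{n-L}^{\{i\}}(0,m)-\max_{m'}q_n^{\{i\}}(0,m')$. For a large fixed $L$ and large $n$, the right side is at least $n^{\kappa-1}\rho^n$. Hence $k_\emptyset\ge\kappa-1$.
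\end{proof}

The next theorem places no condition on which queues are initially empty. Let $\Lambda$ be the set of distinct values of $\theta_I$, $I\in\cC$.

\begin{theorem}\label{t:all}
Let $\epsilon\in(0,1)$. There are $c,C>0$ and polynomials $h^\theta_{y,m}$ of degree less than $d$, indexed by $\theta\in\Lambda$, $y\in\ZZ_+^d\setminus\{0\}$ and $m\in{\mathcal M}$, such that
\[
\Big|p_n(y,m)-\sum_{\theta\in\Lambda}e^{-\theta n}h^\theta_{y,m}(n)\Big|\le Ce^{-cn}p_n(y,m)
\]
for all $n$, $m$ and $y$ with $0<S(y)\le(1-\epsilon)n$.
\end{theorem}
\begin{proof}
Let $\Pi=\prod_{\theta\in\Lambda}\Delta_\theta^d$ and $R_n=\Pi p_n$. Then $R_n$ is harmonic on $\{0<S<n\}$, vanishes at $0$, and satisfies $|R_n|\le Ce^{C\sqrt n}\Phi_n$. The first three steps show that $R_n$ is negligible at every $x\in\Gamma$.

\emph{Step 1: every optimal set at $x$ contains $\Sigma=\supp x$.}
If $x=0$, use Proposition \ref{p:local}. Otherwise remove the constraints in $\Sigma$ one at a time with Proposition \ref{p:one}. This shows that $p_n-q_n^\Sigma$ is negligible at $x$. Here $V(x)=\theta^*_{\bar\Sigma}(1-S(x))$. So \eqref{e:trans} with $z=\lfloor nx\rfloor$ and Proposition \ref{p:local} for $\bar\Sigma$ show that $\Pi q_n^\Sigma$ is negligible at $x$.

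\emph{Step 2: all optimal sets at $x$ have the same $\theta_I$.}
Put $V(w;s)=\min_{I\in\cC}(\theta_Is-\xi^I\cdot w)$. Choose $0<\delta<1-S(x)$ so that $V(x;\cdot)$ is affine on $[1-\delta,1+\delta]$, and let $n^\pm=n\pm\lfloor\delta n\rfloor$. If $w\in\Gamma$, $S(w)=1-\delta$ and $I$ is optimal at $w$, then
\[
2V(w)\ge\sum_j(\theta_I-\xi_j^I)w_j+V(w;1+\delta)\ge V(w;1+\delta).
\]
The second inequality is strict unless $I\supset\supp w$. So at each such $w$, either $2V(w)>V(w;1+\delta)$ or Step 1 applies. By compactness and Proposition \ref{p:lower},
\[
|R_n|\le e^{-cn}\sqrt{\Phi_{n^+}}\le Ce^{-cn}\sqrt{p_{n^+}}\qquad\text{on }\{S=n^-\}.
\]
Optional sampling at $\tau_{n^-}\wedge\tau_0$ and the Cauchy--Schwarz inequality give $|R_n|\le Ce^{-cn}\sqrt{p_{n^-}p_{n^+}}$ on $\{S\le n^-\}$. This is negligible at $x$, by \eqref{e:rate} and because $V(x;\cdot)$ is affine.

\emph{Step 3: general $x$.}
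We may assume $x\neq0$. Sets with different $\theta_I$ are separated at $x$, so Step 2 and Lemma \ref{l:ties} apply.

\emph{Step 4: construction of the polynomials.}
Fix $(y,m)$ and let $n_0=\lceil S(y)/(1-\epsilon)\rceil$. By compactness, $|R_n(y,m)|\le Ce^{-cn}\Phi_n(y)$ for $n\ge n_0$, with constants that do not depend on $(y,m)$. Take $c$ smaller than all gaps between elements of $\Lambda$.

The polynomials $(e^\theta z-1)^d$, $\theta\in\Lambda$, are pairwise coprime. By B\'ezout's identity we can therefore write $p_n=\sum_\theta p_n^\theta$, where each $\Delta_\theta^dp_n^\theta$ is a fixed finite linear combination of $R_n,R_{n+1},\dots$. So the $d$th differences of $e^{\theta n}p_n^\theta(y,m)$ are bounded by $C\psi_n$, where $\psi_n=e^{(\theta-c)n}\Phi_n(y)$ is log-convex in $n$.

If $\theta=\min\Lambda$, then $\psi_{n+1}\le e^{-c}\psi_n$. Summing $d$ times from infinity gives a polynomial $h^\theta_{y,m}$ of degree less than $d$ that differs from $e^{\theta n}p_n^\theta(y,m)$ by at most $C\psi_n$.

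For the other $\theta$, $\psi_n$ is increasing when $n\ge CS(y)$, because $\Phi_n(y)$ is then attained by a set with $\rho_I=\rho$. So $\psi$ attains its minimum over $n\ge n_0$ at some $n_1\le Cn_0$. Let $h^\theta_{y,m}$ interpolate $e^{\theta n}p_n^\theta(y,m)$ at $n_1,\dots,n_1+d-1$. By log-convexity, $\psi\le\psi_n$ between $n_1$ and $n$. Summing $d$ times bounds the interpolation error at $n\ge n_0$ by $C(1+|n-n_1|)^d\psi_n\le Cn^d\psi_n$.

The total error is thus at most $Cn^de^{-cn}\Phi_n(y)$, and Proposition \ref{p:lower} completes the proof.
\end{proof}

\section{The tandem walk}\label{s:tandem}

Let $\lambda_i=0$ for $i\ge2$, $r_{i,i+1}=1$ for $i<d$, and $r_{d0}=1$, with $d\ge2$. The case $d=2$ is the model of \cite{KS}. The nonempty closed sets are $\{1,\dots,j\}$. The corresponding number $\rho_j$ is given by \eqref{e:single} with the rates $\lambda_1(m)$ and $\mu_j(m)$. With $S_j(y)=y_1+\dots+y_j$ we have
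\[
\Phi_n(y)=\max_j\rho_j^{\,n-S_j(y)},\qquad\kappa=|\{j:\rho_j=\rho\}|.
\]
Since $q_n^J=q_n^{\bar J}$ depends only on $\max J$, the terms of $Q_n$ with $\max J\ge2$ cancel, and $Q_n=q_n^{\{1\}}$. The first hypothesis of Theorem \ref{t:main} is equivalent to $V(x)<V(0)$. It holds whenever $x_1>0$. Let $j_*$ be the largest $j$ with $\rho_j=\rho$.

\begin{theorem}\label{t:tandem}
For the tandem walk, and all $y\in\ZZ_+^d$ with $S(y)\le n$,
\begin{equation}\label{e:tandem}
-Cn^{\kappa-1}\rho^n\le p_n(y,m)-Q_n(y,m)\le CS(y)n^{\kappa-1}\rho^n.
\end{equation}
Consequently, for $y\neq0$,
\[
\frac{|p_n(y,m)-Q_n(y,m)|}{p_n(y,m)}\le\frac{CS(y)n^{\kappa-1}\rho^n}{\max_j\rho_j^{\,n-S_j(y)}}.
\]
The order of the left side of \eqref{e:tandem} is attained at $y=0$. The order of the right side is attained at $y=\lfloor nx\rfloor$ whenever $0\ne x\in\Gamma$ and $S_{j_*}(x)=0$. For $0\neq x\in\Gamma$, the relative error at $\lfloor nx\rfloor$ decays exponentially if and only if $V(x)<V(0)$.
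\end{theorem}
\begin{proof}
We use the classical max-plus linearity of tandem queues (see \cite{BCOQ}). Describe a state of the $\{1\}$-walk by ${\bm S}=(S_1,\dots,S_d)$. An arrival adds $1$ to every $S_j$. A service at node $1$ subtracts $1$ from $S_1$. A service at $j\ge2$ replaces $S_j$ by $(S_j-1)\vee S_{j-1}$. These maps commute with the coordinatewise maximum. Hence
\begin{equation}\label{e:maxplus}
{\bm S}(w)={\bm S}(w')\vee{\bm S}(w'')\quad\Longrightarrow\quad0\le Q_n(w,m)-Q_n(w',m)\le Q_n(w'',m).
\end{equation}

Take $J=\emptyset$ and $i=1$ in Lemma \ref{l:identity}. If $w\in\ZZ_+^d$ and $w_1=0$, then ${\bm S}(w)={\bm S}(w-e_1+e_2)\vee{\bm S}(0)$. So $D_n(w,m)\le Q_n(0,m)$. Node $1$ belongs to every set in $\cC$, so \eqref{e:gamma} holds with $i=1$. By \eqref{e:time0}, $\EE_{(y,m)}\tau_0\le CS(y)$. Now \eqref{e:identity} gives \eqref{e:tandem}, and \eqref{e:rate} gives the bound on the relative error. The claim about $y=0$ follows from \eqref{e:gamma} and $p_n(0,m)=0$.

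Next let $x\neq0$ and $S_{j_*}(x)=0$, so that $j_*<d$. By the proof of Theorem \ref{t:origin}, $Q_n/(n^{\kappa-1}\rho^n)$ converges pointwise to a positive function $h$. Hence $D_n(w,m)/(n^{\kappa-1}\rho^n)$ converges to $\EE_{(w,m)}h(X_1,M_1)-h(w,m)\ge0$. The function $h$ is not constant, since $h(e_1,m)=h(0,m)/\rho$. So it is not harmonic for the recurrent chain $(X,M)$. Thus there is a state $(w^*,m^*)$ with $D_n(w^*,m^*)\ge cn^{\kappa-1}\rho^n$ for large $n$.

Let $\hat w$ be $w$ with its coordinates after $j_*$ set to $0$. Apply \eqref{e:maxplus} with $w'=\hat w$ and $w''=w-Le_1+Le_{j_*+1}$. Started from $w''$, node $j_*+1$ has no service cancelled in the first $L$ steps. Letting $L\to\infty$ and using \eqref{e:timeJ}, we get
\[
0\le Q_n(w,m)-Q_n(\hat w,m)\le q_n^{\{j_*+1\}}(w,m).
\]
By Proposition \ref{p:upper} there is $\epsilon\in(0,S(x))$ such that the right side is at most $e^{-cn}\rho^n$ for $\|w\|\le2\epsilon n$ and large $n$. Therefore
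\begin{equation}\label{e:Dlow}
D_n(w,m^*)\ge cn^{\kappa-1}\rho^n\qquad\text{for }w\in\ZZ_+^d\text{ with }\hat w=\hat w^*,\ S(w)\le\epsilon n.
\end{equation}

Start the walk at $(\lfloor nx\rfloor,m)$. By \eqref{e:time0} and \eqref{e:rate}, for a large constant $L$ we have $\tau_0<\tau_n\wedge Ln$ with probability tending to $1$. Also $\tau_0\ge\epsilon n$, and $S(X)\le\epsilon n$ during the last $\lfloor\epsilon n\rfloor$ steps before $\tau_0$. The process $(\hat X,M)$ is an irreducible positive recurrent Markov chain started at $(0,m)$. By the ergodic theorem, with probability tending to $1$ it visits $(\hat w^*,m^*)$ at least $cn$ times in every interval of $\lfloor\epsilon n\rfloor$ steps within $[0,Ln]$. So \eqref{e:identity}, \eqref{e:gamma} and \eqref{e:Dlow} give, for large $n$,
\[
(p_n-Q_n)(\lfloor nx\rfloor,m)\ge cn^\kappa\rho^n .
\]

Finally, if $V(x)<V(0)$ the relative error decays exponentially by the upper bound. Otherwise $V(x)=V(0)$, which forces $S_{j_*}(x)=0$. The last display and \eqref{e:rate} then show that the relative error is at least $ce^{-C\sqrt n}$.
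\end{proof}

\section{Comparison with earlier works}\label{s:compare}

\paragraph{Networks and assumptions}
The limit walk is due to Sezer \cite{S15,S18}, and the modulated model and its characteristic matrix follow \cite{S09,KS}. Theorem 6.1 of \cite{KS} treats two tandem queues. It assumes that $\rho_1\ne\rho_2$, and that a point conjugate to $(\rho_2,1)$ on the characteristic surface has second coordinate less than $1$. The work \cite{US} treats two parallel queues without modulation, under two analogous assumptions. The work \cite{S21} assumes only stability and allows any dimension, but is restricted to tandem networks without modulation. Theorem \ref{t:main} covers all of these models, and also networks with splitting, merging and feedback. The rates may vanish in some modulating states, so on--off sources and server breakdowns are included.

\paragraph{Error bounds}
The theorems of \cite{KS,S18,US} give an unspecified exponential rate. The sharpest earlier bound is that of \cite[Theorem 1]{S21}, for tandem networks without modulation. In our notation it bounds the relative error by $\rho^{(1-\epsilon)n}/\Phi_n(y)$. Theorem \ref{t:tandem} replaces the factor $\rho^{-\epsilon n}$ by $CS(y)n^{\kappa-1}$, allows modulation, and shows that this factor cannot be improved in general.

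\paragraph{Decay rates and exact asymptotics}
Without modulation, the decay rate from the origin is known \cite{GK,IR}, and Blanchet \cite{Bl} determined $p_n$ for fixed initial points up to constant factors. With modulation, the decay rate from the origin for two tandem queues is in \cite{S09}. For two parallel queues without modulation, the function $V$ appears in \cite{US}. We are not aware of earlier versions of \eqref{e:rate} or of Theorems \ref{t:interior}, \ref{t:origin} and \ref{t:all} for general modulated networks. The related problem of stationary tails in generalized Jackson networks is studied in \cite{Mi,Pu}.

\paragraph{Harmonic functions}
Exponents that satisfy $\xi_j=g_j(\xi)$ at the empty nodes are familiar from the large deviations theory of Jackson networks \cite{IR,McD,Pu}, and from the subsolutions used in importance sampling \cite{DSW,DW}. The vectors $\xi^I$ are of this type. What we add is Proposition \ref{p:extreme}, which shows that no other exponent is optimal for any initial point. Conjugate points, which are central in \cite{KS,US}, play no role here. This is why the extra assumptions are not needed.

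\paragraph{Analysis}
The earlier works build supermartingales from finitely many log-linear functions, one for each stage of a path. With feedback, repeated visits to the boundaries can generate infinitely many exponents. Lemma \ref{l:expand} sums over all of them. The change of measure and regeneration in Section \ref{s:comp} are standard tools for Markov additive processes \cite{NN,McD}. The new step there is to use the approximation theorem itself to control long excursions, which allows an induction over the closed sets.

\section{Conclusion}\label{s:conclusion}

The overflow probability of every stable Markov modulated Jackson network is approximated by hitting probabilities of limit walks, with exponentially small relative error. Its decay rate from any initial point is determined by finitely many single server queues, one for each closed set of nodes.

Several questions remain. We identify the order of the error, and prove that the hypothesis of Theorem \ref{t:main} is necessary, only for tandem networks. The constants $C_I$ are given by the limit \eqref{e:CI} and not in closed form, and the polynomials of Section \ref{s:improve} are not explicit either. Finally, Proposition \ref{p:extreme} uses that the routing matrix does not depend on $M$ and that the buffer is shared by all nodes. Modulated routing and separate buffers are not covered.

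\end{document}
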